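\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{On the hypotheses of Gaschütz'\\ complement theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

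\begin{document}
\frenchspacing
\maketitle
\renewcommand{\sectionautorefname}{Section}

\begin{abstract}\noindent
Let $N\le H\le G$ be finite groups with $N\unlhd G$. We ask when a complement of $N$ in $H$ forces a complement in $G$. Aivazidis and Sambale have recently found the groups $N$ for which this happens whenever $|G:H|$ is coprime to $|N|$. We solve the problem for each individual index $n>1$, coprime or not: $N$ must have a characteristic subgroup $M$ such that $M\cap\Z(N)=1$, the image of $M$ has a complement in $\Aut(N)$, and $N/M$ is abelian of order coprime to $n$. A version for sets of primes determines the exact range of Šemetkov's theorem. We also determine the pairs $(G/N,H/N)$ for which Gaschütz' theorem holds for all $\pi$-groups $N$, solvable or not.
\end{abstract}

\section{Introduction}

All groups in this paper are finite. A \emph{complement} of a normal subgroup $N$ of $G$ is a subgroup $K$ with $G=NK$ and $N\cap K=1$. Since complements are easier to find in small groups, one would like to test their existence in a subgroup $H$ between $N$ and $G$. By the Schur--Zassenhaus theorem, $H=N$ will do if $|N|$ and $|G:N|$ are coprime. The basic result for other $H$ is due to Gaschütz~\cite{Gaschutz} (see \cite[Hauptsatz~I.17.4]{Huppert}).

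\begin{Thm}[\textsc{Gaschütz}]\label{Ga}
Let $N\le H\le G$, where $N\unlhd G$ is abelian of order coprime to $|G:H|$. If $N$ has a complement in $H$, then it has one in $G$.
\end{Thm}

Brandis~\cite{Brandis} asked which other groups can take the place of the abelian group $N$. As in Sambale's paper~\cite{Sambale}, we say that \emph{Gaschütz' theorem holds} for these groups. The main result \cite[Theorem~2]{Sambale} of that paper states that it holds for all groups with abelian Sylow subgroups. This rests on a theorem of Šemetkov~\cite{Shemetkov} (see \cite[Theorem~6]{Sambale}), for which we need two terms. Given a set of primes $\pi$, a \emph{$\pi$-complement} of $N$ in $G$ is a subgroup $S$ such that $G=NS$ and $N\cap S$ is a $\pi'$-group. If $\pi$ consists of all primes, this is just a complement. We say that $G$ \emph{splits over $N$ at $p$} if $P\cap N$ has a complement in $P$ for $P\in\Syl_p(G)$.

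\begin{Thm}[\textsc{Šemetkov}]\label{Sh}
Let $N\unlhd G$. If for every $p\in\pi$ the Sylow $p$-subgroups of $N$ are abelian and $G$ splits over $N$ at $p$, then $N$ has a $\pi$-complement in $G$.
\end{Thm}

Brandis' question was settled very recently by Aivazidis and Sambale~\cite{AS}. Let $\gamma(x)$ denote the automorphism of $N$ given by conjugation with $x$.

\begin{Thm}[\textsc{Aivazidis}, \textsc{Sambale}]\label{ASthm}
Gaschütz' theorem holds for $N$ if and only if $\Z(N)\cap N'=1$ and $N$ has a complement in $(N\rtimes\Aut(N))/\{(x^{-1},\gamma(x)):x\in N'\}$.
\end{Thm}

This criterion treats all coprime indices at once. It does not cover indices which share a prime with $|N|$, nor the $\pi$-complements of \autoref{Sh}, and it makes no use of the position of $H$ in $G$. We settle these three points.

We call a characteristic subgroup $M$ of $N$ a \emph{$\pi$-splitter} if
\[M\cap\Z(N)\text{ is a $\pi'$-group}\quad\text{and}\quad\gamma(M)\text{ has a $\pi$-complement in }\Aut(N).\]
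For instance, $M=1$ is always a $\pi$-splitter. If $\pi$ consists of all primes, we speak of a \emph{splitter}. The name is borrowed from Wielandt's notebooks~\cite{WielandtD16}, where a subgroup of $N$ which is normal and complemented in every extension of $N$ is called a \emph{Universalsplitter} (compare \autoref{splitter}). Our main result reads as follows.

\begin{Thm}\label{main}
Let $\pi$ be a set of primes, and let $M$ be a $\pi$-splitter of $N$ of largest order. For every integer $n>1$ the following are equivalent:
\begin{enumerate}[(1)]
\item Whenever $N\le H\le G$ with $N\unlhd G$ and $|G:H|=n$, and $N$ has a $\pi$-complement in $H$, then $N$ has a $\pi$-complement in $G$.
\item $N/M$ is abelian and $\gcd(|N:M|,n)=1$.
\end{enumerate}
\end{Thm}

The situation of \autoref{ASthm} is the special case where $\pi$ consists of all primes and $n$ is coprime to $|N|$. Here we obtain a structural description: \emph{Gaschütz' theorem holds for $N$ if and only if some splitter of $N$ contains $N'$.} It was observed in \cite[Corollary~3.2]{AS} and the remark following it that it is sufficient, but not necessary, for $N'$ itself to be a splitter. \autoref{main} also shows that the conclusion of Gaschütz' theorem for a single index $n>1$ implies it for all coprime indices. Moreover, the conclusion of \autoref{Sh} holds precisely for the groups $N$ which have a $\pi$-splitter containing $N'$ (\autoref{Shconverse}).

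In our second theorem we fix the quotients $H/N\le G/N$ and let $N$ vary.

\begin{Thm}\label{dual}
Let $\pi$ be a set of primes and $U\le Q$. Consider the groups $N\le H\le G$ with $N\unlhd G$, $G/N=Q$ and $H/N=U$. The following are equivalent:
\begin{enumerate}[(1)]
\item No prime in $\pi$ divides $|Q:U|$ or any of the numbers $|U\cap xUx^{-1}|$ with $x\in Q\setminus U$.
\item Whenever $N$ is a $\pi$-group, every complement of $N$ in $H$ lies in a complement of $N$ in $G$.
\item Whenever $N$ is a $p$-group of class at most $2$ with $p\in\pi$ and $N$ has a complement in $H$, then $N$ has a complement in $G$.
\end{enumerate}
\end{Thm}

For $U=1$, the implication (1)$\Rightarrow$(2) is the existence part of the Schur--Zassenhaus theorem. It also applies if $U$ is a Frobenius complement in $Q$ and $N$ is any group of order coprime to $|Q:U|$, or if $U$ is strongly $p$-embedded in $Q$ and $N$ is any $p$-group. In contrast, Gaschütz' theorem holds for no non-abelian $p$-group \cite[Theorem~3]{Sambale}. For non-solvable $N$, this implication uses the classification of finite simple groups. \autoref{main} does not depend on the classification.

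Combining both methods, we can weaken both hypotheses of \cite[Theorem~2]{Sambale} simultaneously.

\begin{Cor}\label{both}
Let $N\le H\le G$ with $N\unlhd G$. Let $\pi$ be the set of primes which divide neither $|G:H|$ nor any $|H\cap gHg^{-1}:N|$ with $g\in G\setminus H$. Suppose that $R:=\pcore^\pi(N)$ has abelian Sylow subgroups and $\gcd(|R:R'|,|G:H|)=1$. If $N$ has a complement in $H$, then it has one in $G$.
\end{Cor}

The existence statements are proved in \autoref{sec2}, and the matching counterexamples are constructed in \autoref{sec3}.

\section{On the construction of complements}\label{sec2}

Groups act from the left on finite non-empty sets, and $Y/N$ is the set of $N$-orbits on $Y$. We write $G_y$ for the stabilizer of $y\in Y$, and $[x,y]:=xyx^{-1}y^{-1}$. As usual, $\pcore^\pi(G)$ is the smallest normal subgroup of $G$ whose quotient is a $\pi$-group. If $N\unlhd G$, we extend $\gamma$ to the conjugation map $G\to\Aut(N)$.

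Two simple facts are used without comment. If $S$ is a $\pi$-complement of $M\unlhd G$ and $M\le L\le G$, then $S\cap L$ is a $\pi$-complement of $M$ in $L$ by the Dedekind law. If $N$ has a complement $K$ in $H$ and $p\nmid|G:H|$, then $G$ splits over $N$ at $p$ (take $P\in\Syl_p(H)$ containing a Sylow $p$-subgroup of $K$).

Our first lemma extends a criterion of Rose~\cite[Corollary~2.3]{Rose}, which is the case where $M=N$ and $\pi$ consists of all primes.

\begin{Lem}\label{splitter}
Let $N$ be a group.
\begin{enumerate}[(i)]
\item If $N\unlhd G$, then every $\pi$-splitter of $N$ has a $\pi$-complement in $G$.
\item There exists a group $E$ with $N\unlhd E$ and the following property: If $M\le N$ is normal in $E$ and has a $\pi$-complement in $E$, then $M$ is a $\pi$-splitter of $N$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item Let $M$ be a $\pi$-splitter, $T$ a $\pi$-complement of $\gamma(M)$ in $\Aut(N)$, and $S:=\gamma^{-1}(T)\le G$. For $g\in G$ there is $x\in M$ with $\gamma(x^{-1}g)\in T$, so $G=MS$. The map $\gamma$ sends $M\cap S$ into $\gamma(M)\cap T$ with kernel $M\cap\Z(N)$. Hence $M\cap S$ is a $\pi'$-group.

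\item Let $m:=5|N|$ and
\[K:=\{(x_1,\ldots,x_m)\sigma\in N\wr A_m:x_1\cdots x_m\in N'\}.\]
We first show that the normal closure $K_0$ of the alternating group $A_m$ in $K$ equals $K$. Let $x,y\in N$. The commutator of $(x,1,1,x^{-1},1,\ldots,1)\in K$ with a suitable $3$-cycle is $(x,x^{-1},1,\ldots,1)$. By $2$-transitivity, $K_0$ contains all tuples with entries $x$, $x^{-1}$ in two positions and $1$ elsewhere. It therefore contains
\[[(x,x^{-1},1,\ldots,1),(y,1,y^{-1},1,\ldots,1)]=([x,y],1,\ldots,1).\]
Modulo tuples of the first kind, $(x_1,\ldots,x_m)\in K$ is congruent to $(x_1\cdots x_m,1,\ldots,1)\in K_0$. Thus $K_0=K$.

Let $\Aut(N)$ act on $K$ coordinatewise, centralizing $A_m$, and put $E:=K\rtimes\Aut(N)$. For $x\in N$ the tuple $(x,\ldots,x)$ lies in $K$, since $x^m=1$, and it acts on $K$ in the same way as $\gamma(x)$. Hence $\hat x:=(x,\ldots,x)^{-1}\gamma(x)$ centralizes $K$. It follows that $x\mapsto\hat x$ is a monomorphism, and $\beta\hat x\beta^{-1}=\widehat{\beta(x)}$ for $\beta\in\Aut(N)$. We identify $N$ with its image. Then $N\unlhd E$, and the projection $E\to\Aut(N)$ is $\gamma$.

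Now let $M\le N$ be normal in $E$ with $\pi$-complement $S$. Then $M$ is characteristic in $N$. Since $|E:S|\le|N|$, the simple group $A_m$ acts trivially on the cosets of $S$. Therefore $K=K_0\le S$. This shows that $M\cap\Z(N)=M\cap K$ is a $\pi'$-group. It also shows that $\gamma(M)\cap\gamma(S)=\gamma(M\cap S)$, so $\gamma(S)$ is a $\pi$-complement of $\gamma(M)$ in $\Aut(N)$.\qedhere
\end{enumerate}
\end{proof}

The next result contains the implication (2)$\Rightarrow$(1) of \autoref{main}.

\begin{Prop}\label{suff}
Let $N\unlhd G$, and let $M$ be a $\pi$-splitter of $N$ containing $N'$. Then $N$ has a $\pi$-complement in $G$ in each of the following cases:
\begin{enumerate}[(i)]
\item $N$ has a $\pi$-complement in a subgroup $H\ge N$ with $\gcd(|N:M|,|G:H|)=1$.
\item $G$ splits over $N$ at every $p\in\pi$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $M_1/M$ be the Hall $\pi'$-subgroup of the abelian group $N/M$. Then $M_1\unlhd G$, and $N/M_1$ is an abelian $\pi$-group. We claim that $N/M_1$ has a complement $L/M_1$ in $G/M_1$. In case (i), a $\pi$-complement of $N$ in $H$ maps onto a complement of $N/M_1$ in $H/M_1$, and \autoref{Ga} applies. In case (ii), $G/M_1$ splits over $N/M_1$ at every $p\in\pi$, and \autoref{Sh} applies.

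By \autoref{splitter}, $M$ has a $\pi$-complement $S$ in $G$. Then $N(S\cap L)=NL=G$. Moreover, $N\cap S\cap L=S\cap M_1$ is a $\pi'$-group, because $S\cap M$ and $M_1/M$ are $\pi'$-groups.
\end{proof}

The groups considered by Šemetkov and Sambale fit into this picture as follows.

\begin{Prop}\label{Agroups}
If the Sylow $p$-subgroups of $N$ are abelian for all $p\in\pi$, then $N'$ is a $\pi$-splitter of $N$.
\end{Prop}
\begin{proof}
Let $E$ be as in \autoref{splitter}. Let $p\in\pi$, $P\in\Syl_p(E)$ and $J:=\pcore^p(NP)=\pcore^p(N)$. Since $N/J$ is abelian, $N'\le J$ and $J/N'$ is a $p'$-group. Thus $P\cap J=P\cap N'$. A second theorem of Gaschütz \cite[Satz~IV.3.8]{Huppert} states that $\pcore^p(X)$ has a complement in a group $X$ whenever $\pcore^p(X)$ has abelian Sylow $p$-subgroups. So $J$ has a complement in $NP$, which we may choose inside $P$. Hence $E$ splits over $N'$ at $p$. By \autoref{Sh}, $N'$ has a $\pi$-complement in $E$.
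\end{proof}

We turn to \autoref{dual}. The induction passes to subgroups of $Q$, which need not be transitive on the cosets of $U$. We therefore call an arbitrary $Q$-set $\Omega$ \emph{$\pi$-sharp} if for all $p\in\pi$ every non-trivial $p$-subgroup of $Q$ fixes exactly one point of $\Omega$. This property is inherited by subgroups of $Q$.

\begin{Lem}\label{sharp}
Let $\Omega$ be a $\pi$-sharp $Q$-set.
\begin{enumerate}[(i)]
\item If $L\unlhd Q$, then $\Omega/L$ is a $\pi$-sharp $Q/L$-set.
\item If $Q$ has a non-trivial normal $\pi$-subgroup, then $Q$ fixes a point, and the stabilizers of all other points are $\pi'$-groups.
\item If $\pcore^\pi(Q)=Q$, then $\pcore^\pi(Q_\omega)=Q_\omega$ for all $\omega\in\Omega$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item Let $R/L\ne1$ be a $p$-subgroup with $p\in\pi$, and let $\omega$ be the fixed point of $P\in\Syl_p(R)$. Then $R=LP$ fixes the orbit $L\omega$. If $R$ fixes $L\alpha$, then $R=LR_\alpha$, so $R_\alpha$ contains a $p$-subgroup $P_1\ne1$. Choose $x\in L$ with $P_1\le xPx^{-1}$. Then $P_1$ fixes $\alpha$ and $x\omega$, whence $L\alpha=L\omega$.

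\item Let $X\ne1$ be a normal $\pi$-subgroup. Every $x\in X\setminus\{1\}$ has a power of prime order, and the unique fixed point of this power is the unique fixed point of $x$. Let $\omega_1,\ldots,\omega_r$ represent the $X$-orbits with non-trivial stabilizers. Counting the non-trivial elements of $X$ by their fixed points gives
\[|X|-1=\sum_{i=1}^r\bigl(|X|-|X:X_{\omega_i}|\bigr).\]
Each summand is at least $|X|/2$. Hence $r=1$ and $X=X_{\omega_1}$. Being the only fixed point of $X\unlhd Q$, the point $\omega_1$ is fixed by $Q$. So no element of order $p\in\pi$ fixes another point.

\item Let $U:=Q_\omega$ and $U_0:=\pcore^\pi(U)$, and assume that $U_0<U$. Then $U<Q$. For $x\in Q\setminus U$, the group $U\cap xUx^{-1}$ fixes two points. It is therefore a $\pi'$-group and lies in $U_0$. In this situation the Frobenius--Wielandt theorem \cite{Wielandt} (see \cite[Satz~V.7.5]{Huppert}) provides $Q_0\unlhd Q$ with $Q=UQ_0$ and $U\cap Q_0=U_0$. Then $Q/Q_0\cong U/U_0$ is a non-trivial $\pi$-group, a contradiction.\qedhere
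\end{enumerate}
\end{proof}

The classification of finite simple groups enters only through the following well-known fact.

\begin{Lem}\label{out}
If $T$ is a non-abelian simple group, then every prime divisor of $|\Out(T)'|$ divides $|T|$.
\end{Lem}
\begin{proof}
If $T$ is alternating, sporadic or the Tits group, then $\Out(T)$ is abelian. For groups of Lie type we use \cite[Theorem~2.5.12]{GLS}. The outer diagonal automorphisms form a normal subgroup $O$ of $\Out(T)$, which is isomorphic to the center of a quasisimple cover of $T$. So the prime divisors of $|O|$ divide $|T|$. The quotient $\Out(T)/O$ is abelian unless $T=D_4(q)$. In that case its commutator subgroup has order $3$, and $3$ divides $|T|$.
\end{proof}

\begin{Thm}\label{general}
Let $N$ be a normal $\pi$-subgroup of $G$. Let $Y$ be a $G$-set on which $N$ acts semiregularly, and suppose that $Y/N$ is a $\pi$-sharp $G/N$-set. Then $N$ has a complement $K$ in $G$ such that every stabilizer $G_y$ with $y\in Y$ lies in a conjugate of $K$.
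\end{Thm}
\begin{proof}
The $G$-sets on which $N$ acts regularly are the coset spaces of the complements of $N$. So the claim is equivalent to the existence of a $G$-map $Y\to X$, where $X$ is a $G$-set on which $N$ is regular. We use both formulations. Put $Q:=G/N$ and $\Omega:=Y/N$. Note that $G_y$ is a complement of $N$ in the stabilizer $NG_y$ of $Ny\in\Omega$. The conjugacy part of the Schur--Zassenhaus theorem, applied in $NG_y$, shows:
\begin{equation}\tag{$*$}\label{SZ}
\text{If $K$ is any complement of $N$ in $G$ and $\gcd(|G_y|,|N|)=1$, then $G_y$ lies in a conjugate of $K$.}
\end{equation}
In particular, the theorem holds if $\gcd(|Q|,|N|)=1$. We proceed by induction on $|N|$ and may assume that $N\ne1$.

\textbf{Case~1:} There exists $M\unlhd G$ with $1<M<N$.\\
The hypothesis holds for $N/M\unlhd G/M$ acting on $Y/M$. By induction there is a $G$-map $\phi:Y\to X_1$, where $M$ acts trivially and $N/M$ acts regularly on $X_1$. Fix $x\in X_1$, and let $L:=G_x$ and $Y_1:=\phi^{-1}(x)$. Then $G=NL$ and $N\cap L=M$. Every $N$-orbit on $Y$ meets $Y_1$ in exactly one $M$-orbit. Hence $Y_1/M\cong\Omega$ is $\pi$-sharp for $L/M\cong Q$. By induction, $M$ has a complement $K$ in $L$ such that $L_y=G_y$ lies in a conjugate of $K$ for all $y\in Y_1$. Since $K$ is a complement of $N$ in $G$ and $Y=NY_1$, we are done.

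From now on $N$ is a minimal normal subgroup of $G$.

\textbf{Case~2:} $N$ is an abelian $p$-group.\\
Here we use the standard transfer argument for strongly $p$-embedded subgroups. We may assume that $p$ divides $|Q|$. Let $\omega=Ny$ be the fixed point of a Sylow $p$-subgroup of $Q$, and let $U:=Q_\omega$. By \autoref{Ga}, applied with $H=NG_y$, we may write $G=N\rtimes Q$. The complement $G_y$ of $N$ in $N\rtimes U$ defines a class $c\in H^1(U,N)$. For $x\in Q\setminus U$ the group $U\cap xUx^{-1}$ is a $p'$-group, so $H^1(U\cap xUx^{-1},N)=0$. The double coset formula \cite[Proposition~III.9.5]{Brown} now gives $\mathrm{res}^Q_U(\mathrm{cor}_U^Q(c))=c$. Thus $c$ is the restriction of a class in $H^1(Q,N)$, which means that $G_y$ lies in a complement $K$ of $N$ in $G$.

Let $z\in Y$. If $p$ divides $|G_z|$, then $Nz$ is fixed by a non-trivial $p$-subgroup of $Q$, and this subgroup lies in a conjugate of $U$. By sharpness $Nz\in Q\omega$, so $G_z$ is conjugate to $G_y$. Otherwise \eqref{SZ} applies to $z$.

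\textbf{Case~3:} $N=T_1\times\ldots\times T_k$ with non-abelian simple groups $T_i$ and $k\ge2$.\\
We reduce to one factor in the manner of Gross and Kovács~\cite{GK}. Let $G_1:=\N_G(T_1)$ and $C:=T_2\ldots T_k$. The hypothesis holds for $N/C\unlhd G_1/C$ acting on $Y/C$. By induction there is a $G_1$-map $\phi:Y\to X_1$, where $C$ acts trivially and $T_1$ acts regularly on $X_1$. Let $G$ act on
\[X:=\{f:G\to X_1\mid f(ha)=hf(a)\text{ for all }h\in G_1,\ a\in G\}\]
by $(gf)(a):=f(ag)$. Sending $y$ to the function $a\mapsto\phi(ay)$ defines a $G$-map $Y\to X$. Choose $g_i\in G$ with $g_iT_ig_i^{-1}=T_1$. These elements represent the right cosets of $G_1$, so $f\mapsto(f(g_1),\ldots,f(g_k))$ is a bijection $X\to X_1^k$. For $x\in N$ we have $(xf)(g_i)=(g_ixg_i^{-1})f(g_i)$. Hence $T_i$ acts regularly on the $i$-th coordinate and trivially on the others. So $N$ is regular on $X$.

\textbf{Case~4:} $N$ is non-abelian simple.\\
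Let $L:=\pcore^\pi(\C_G(N))\unlhd G$. Then $\pcore^\pi(L)=L$ and $L\cap N=1$. In particular, $\Omega$ is a $\pi$-sharp $L$-set. Let $\omega=Ny\in\Omega$. The permutation group induced by $L_\omega$ on the set $\omega$ centralizes the regular group $N$. It is therefore semiregular, and hence a $\pi$-group. By \autoref{sharp}(iii), $L_\omega$ fixes $\omega$ pointwise. If $xy=ly$ with $x\in N$ and $l\in L$, then $l\in L_\omega$, and it follows that $xy=y$ and $x=1$. Thus $N\cong NL/L$ is semiregular on $Y/L$. By \autoref{sharp}(i), the hypothesis holds for $NL/L\unlhd G/L$ acting on $Y/L$. It suffices to construct the required map on $Y/L$.

The group $G/NL$ is an extension of the $\pi$-group $N\C_G(N)/NL$ by a subgroup of $\Out(N)$. After replacing $G$ and $Y$ by $G/L$ and $Y/L$, we may therefore assume by \autoref{out} that $Q'$ is a $\pi$-group. Then $Q$ has a normal Hall $\pi$-subgroup. If this subgroup is trivial, then $\gcd(|Q|,|N|)=1$ and we are done. Otherwise $Q$ fixes some $\omega=Ny$ by \autoref{sharp}(ii), and $K:=G_y$ is a complement of $N$ in $G$. For $z\in\omega$ the group $G_z$ is conjugate to $K$. For $z\in Y\setminus\omega$ it is a $\pi'$-group, and \eqref{SZ} applies.
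\end{proof}

\begin{proof}[Proof of \autoref{dual}, (1)$\Rightarrow$(2)]
Let $K_0$ be a complement of $N$ in $H$, and let $Y:=G/K_0$ be the set of left cosets. Then $N$ is semiregular on $Y$, and $Y/N\cong Q/U$. For $p\in\pi$, a non-trivial $p$-subgroup of $Q$ has a fixed point on $Q/U$ as $p\nmid|Q:U|$. It has only one, because the stabilizer of two distinct points is a $p'$-group. By \autoref{general}, the point stabilizer $K_0$ lies in a complement of $N$ in $G$.
\end{proof}

\begin{proof}[Proof of \autoref{both}]
Let $K$ be a complement of $N$ in $H$. Then $KR/R$ is a complement of the $\pi$-group $N/R$ in $H/R$. As just shown, it lies in a complement $L/R$ of $N/R$ in $G/R$. Now $K$ is a complement of $R$ in $KR$, and $|L:KR|=|G:H|$. By \autoref{Agroups}, $R'$ is a splitter of $R$. So $R$ has a complement in $L$ by \autoref{suff}, and this is a complement of $N$ in $G$.
\end{proof}

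The same proof works whenever $R$ has a splitter $M$ such that $R/M$ is abelian of order coprime to $|G:H|$.

\section{Some converse theorems}\label{sec3}

To complete \autoref{main} we have to produce large splitters. They come from the following variant of Fitting's lemma, in which an endomorphism is replaced by a homomorphism into a section.

\begin{Lem}\label{fitting}
Let $N\unlhd E$ and $B_0\unlhd B\le E$, where $B_0$ is a $\pi'$-subgroup of $N$. Let $\rho:E\to B/B_0$ be a homomorphism such that the coset $\rho(g)$ is contained in $gN$ for all $g\in E$. Then there exists $M\unlhd E$ such that $M\le N$, $|E:M|\le|\rho(E)|$ and $M$ has a $\pi$-complement in $E$.
\end{Lem}
\begin{proof}
We may assume that $|\rho(E)|$ is minimal among all such triples $(B,B_0,\rho)$. After shrinking $B$, we may also assume that $\rho$ is surjective. The kernel $M$ of $\rho$ lies in $N$ and has index $|\rho(E)|$. Define $C/B_0:=\rho(B)$ and $C_0/B_0:=\rho(B_0)$. Then $C_0\unlhd C$, and $C_0$ is a $\pi'$-subgroup of $N$. The restriction of $\rho$ to $B$ induces an epimorphism $\overline\rho:B/B_0\to C/C_0$, and the triple $(C,C_0,\overline\rho\rho)$ satisfies the hypothesis again. Since $B_0\le C_0\le C\le B$, minimality forces $C=B$ and $C_0=B_0$. The first equation gives $E=MB$. As $\overline\rho$ is now bijective, we also have $M\cap B=B_0$. So $B$ is a $\pi$-complement of $M$.
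\end{proof}

The fiber product in the next proof is taken from \cite[Theorem~2.1]{AS}, which in turn builds on \cite[Theorem~14]{Sambale}. In \cite{AS} the index is a prime not dividing $|E|$, so that the cyclic shift has trivial image in $E$. For general $n$ this is not available. Instead we use \autoref{fitting} to make the image of the shift central.

\begin{Thm}\label{counter}
Let $M$ be a $\pi$-splitter of $N$ of largest order, and let $n>1$. Suppose that $N/M$ is non-abelian or $\gcd(|N:M|,n)\ne1$. Then there exist groups $N\le H\le G$ such that
\begin{enumerate}[(i)]
\item $N$ and $H$ are normal in $G$, and $G/H$ is cyclic of order $n$,
\item $N$ has a complement in $H$, but no $\pi$-complement in $G$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $E$ be as in \autoref{splitter} and
\[D:=\{(g_1,\ldots,g_n)\in E^n:g_1N=\ldots=g_nN\}.\]
Let $W:=D\rtimes\langle\alpha\rangle$, where $\alpha$ has order $n$ and shifts the coordinates cyclically. Define the epimorphism $\tau:W\to E/N$ by $\tau((g_1,\ldots,g_n)\alpha^i):=g_1N$, and put
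\[G:=\{(g,w)\in E\times W:gN=\tau(w)\},\qquad H:=G\cap(E\times D).\]
We identify $N$ with the kernel $N\times1$ of the projection $G\to W$. Then (i) holds, and the elements $(g_1,(g_1,\ldots,g_n))$ form a complement of $N$ in $H$.

Assume that $N$ has a $\pi$-complement $S$ in $G$. Let $S_1\le E$ be the projection of $S$ to the first coordinate, and write $S\cap(N\times1)=S_0\times1$. Then $S_0$ is a normal $\pi'$-subgroup of $S_1$. The projection $S\to W$ is surjective with kernel $S_0\times1$. Hence there is a homomorphism
\[f:W\to S_1M/S_0M,\qquad f(w):=gS_0M\quad\text{for }(g,w)\in S.\]
By construction, $f(w)\subseteq\tau(w)$ for all $w\in W$.

Let $T$ be a $\pi$-complement of $M$ in $E$, and put $B:=T\cap S_1M$ and $B_0:=T\cap S_0M$. By the Dedekind law, inclusion induces isomorphisms $B/B_0\cong S_1M/S_0M$ and $B_0/(T\cap M)\cong S_0M/M$. In particular, $B_0$ is a $\pi'$-subgroup of $N$. Let $\delta:E\to D$ be the diagonal embedding. Then \autoref{fitting} applies to $f\delta$, regarded as a map $E\to B/B_0$. By the choice of $E$, it yields a $\pi$-splitter $M_1$ of $N$ with $|E:M_1|\le|f\delta(E)|$. The choice of $M$ implies
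\[|E:M|\le|E:M_1|\le|f\delta(E)|\le|S_1M:S_0M|\le|E:M|.\]
Consequently $S_1M=E$, $S_0M=M$, and $f\delta:E\to E/M$ is surjective. Since $f\delta(g)\subseteq gN$ for all $g\in E$, we also obtain $f\delta(N)=N/M$.

As $\alpha$ centralizes $\delta(E)$, the element $f(\alpha)$ is central in $E/M$. Let $\iota_1,\ldots,\iota_n:N\to D$ be the coordinate embeddings. They are permuted transitively by $\langle\alpha\rangle$, so $\phi:=f\iota_i:N\to N/M$ does not depend on $i$. The group $\phi(N)$ is abelian, because $\iota_1(N)$ and $\iota_2(N)$ commute. Finally,
\[f\delta(x)=f(\iota_1(x)\cdots\iota_n(x))=\phi(x)^n\qquad(x\in N).\]
Thus $N/M=\phi(N)$ is abelian and each of its elements is an $n$-th power. So $\gcd(|N:M|,n)=1$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of \autoref{main}]
Combine \autoref{suff}(i) and \autoref{counter}.
\end{proof}

We can now say exactly what may replace the abelian Sylow subgroups in Šemetkov's theorem.

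\begin{Cor}\label{Shconverse}
For a group $N$ and a set of primes $\pi$ the following are equivalent:
\begin{enumerate}[(1)]
\item Whenever $N\unlhd G$ and $G$ splits over $N$ at every $p\in\pi$, then $N$ has a $\pi$-complement in $G$.
\item Some $\pi$-splitter of $N$ contains $N'$.
\end{enumerate}
\end{Cor}
\begin{proof}
By \autoref{suff}(ii), (2) implies (1). If (2) fails, apply \autoref{counter} with a prime $n$ not dividing $|N|$. The resulting group $G$ splits over $N$ at every $p\ne n$, and trivially at $n$. So (1) fails.
\end{proof}

For ordinary complements, the admissible indices can be read off from the Sylow subgroups of $\Aut(N)$.

\begin{Cor}\label{primes}
Suppose that Gaschütz' theorem holds for $N$, and let $M$ be a splitter of largest order. A prime $p$ is coprime to $|N:M|$ if and only if $p\nmid|\Z(N)|$ and $\Aut(N)$ splits over $\Inn(N)$ at $p$.
\end{Cor}
\begin{proof}
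Let $P\in\Syl_p(\Aut(N))$. If $p\nmid|N:M|$, then $p\nmid|\Z(N)|$ as $M\cap\Z(N)=1$. Moreover, $P\cap\Inn(N)=P\cap\gamma(M)$ has a complement in $P$.

Conversely, let $p\nmid|\Z(N)|$ and $P=(P\cap\Inn(N))\rtimes P_1$. By \autoref{main} we have $N'\le M$, and it suffices to verify condition (1) of that theorem for $n=p$. So let $N\le H\le G$ with $N\unlhd G$ and $|G:H|=p$, and let $N$ have a complement in $H$. Then $G$ splits over $N$ at all primes different from $p$. Let $R\in\Syl_p(G)$. Replacing $P$ by a conjugate, we may assume that $\gamma(R)\le P$. Since $\gamma$ maps $R\cap N$ isomorphically onto $P\cap\Inn(N)$, the group $R\cap\gamma^{-1}(P_1)$ is a complement of $R\cap N$ in $R$. Now \autoref{suff}(ii) provides a complement of $N$ in $G$.
\end{proof}

For example, the dihedral group $N$ of order $10$ has $\Aut(N)\cong C_5\rtimes C_4$, and its largest splitter is $C_5$. The admissible indices are exactly the odd numbers, including the multiples of $5$.

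Splitters also lead to an obstruction which requires no knowledge of $\Aut(N)$.

\begin{Cor}\label{center}
If Gaschütz' theorem holds for $N$, then $N/\pcore^p(N)$ is abelian for every prime divisor $p$ of $|\Z(N)|$.
\end{Cor}
\begin{proof}
Let $M$ be a splitter containing $N'$, and let $T$ be a complement of $\gamma(M)$ in $\Aut(N)$. As in \autoref{splitter}(i), $A:=\gamma^{-1}(T)$ is a complement of $M$ in $N$. It is abelian and contains $\Z(N)$. Assume that $p$ divides $|M:N'|$. Since $N/N'=M/N'\times AN'/N'$, there is a homomorphism $\phi:N\to\Z(N)$ with $\phi(A)=1\ne\phi(M)$. The endomorphism $x\mapsto x\phi(x)$ is injective, because $\phi(\Z(N))=1$. As $M$ is characteristic, we get $\phi(M)\le M\cap\Z(N)=1$, a contradiction. Hence $M/N'$ is a $p'$-group. In the $p$-group $\overline N:=N/\pcore^p(N)$, the image of $M$ therefore equals $\overline N'$, which lies in the Frattini subgroup. So $\overline N$ is the image of $A$.
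\end{proof}

In particular, Gaschütz' theorem fails for $(C_3^2\rtimes Q_8)\times C_2$. This is \cite[Problem~20]{Sambale}, which was first answered in \cite[Section~4]{AS} by a computer calculation.

It remains to finish \autoref{dual}. The implication (2)$\Rightarrow$(3) is trivial.

\begin{proof}[Proof of \autoref{dual}, (3)$\Rightarrow$(1)]
Suppose that (1) fails for the prime $p\in\pi$. Then $p$ divides $|Q|$. Let $R:=\FF_pQ$ be the group algebra, with augmentation map $\epsilon:R\to\FF_p$ and $I:=\ker\epsilon$. Let $\Omega:=Q/U$, and let $\Omega^{(2)}$ be the set of ordered pairs of distinct points of $\Omega$. Consider the $R$-modules of all functions
\[V:=\{v:\Omega\to I\},\qquad W:=\{w:\Omega^{(2)}\to I\otimes I\}.\]
Here tensor products are taken over $\FF_p$ with the diagonal action, and $Q$ acts on functions by $(gv)(\alpha):=g\,v(g^{-1}\alpha)$. The map $b:V\times V\to W$ with $b(v,v')(\alpha,\beta):=v(\alpha)\otimes v'(\beta)$ is bilinear and $Q$-equivariant. Hence
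\[(v,w,g)(v',w',h):=(v+gv',\ w+gw'+b(v,gv'),\ gh)\]
defines a group structure on $V\times W\times Q$. Since $(g-1)+g(h-1)=gh-1$, the set
\[G:=\Bigl\{(v,w,g):\sum_{\alpha\in\Omega}v(\alpha)=g-1\Bigr\}\]
is a subgroup. It maps onto $Q$, and the kernel $N$ is a $p$-group of class at most $2$. Let $H$ be the preimage of $U$. For $u\in U$ let $e_u\in V$ take the value $u-1$ at the point $U\in\Omega$ and $0$ elsewhere. Since $b$ vanishes on pairs of functions supported at this point, $\{(e_u,0,u):u\in U\}$ is a complement of $N$ in $H$.

By (3), $N$ has a complement $\{(v_g,w_g,g):g\in Q\}$ in $G$. Then $g\mapsto v_g$ is a $1$-cocycle. The module of all functions $\Omega\to R$ is isomorphic to $R\otimes\FF_p\Omega$. It is therefore free, and its first cohomology vanishes. So there exists $z:\Omega\to R$ with $v_g=gz-z$ for all $g\in Q$. As $v_g$ takes values in $I$ and $Q$ is transitive on $\Omega$, the scalar $\lambda:=\epsilon(z(\alpha))$ does not depend on $\alpha$. The element $s:=\sum_\alpha z(\alpha)$ satisfies $gs-s=g-1$ for all $g$. Thus $s-1$ is a multiple of $\sum_{g\in Q}g\in I$, and
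\[\lambda|\Omega|=\epsilon(s)=1.\]
In particular, $\lambda\ne0$ and $p\nmid|Q:U|$. Since (1) fails for $p$, some subgroup $C=\langle c\rangle$ of order $p$ fixes two distinct points $\alpha,\beta\in\Omega$.

Put $a:=z(\alpha)$, $a':=z(\beta)$ and $t_g:=w_g(\alpha,\beta)\in I\otimes I$. For $g\in C$ the multiplication rule gives
\[t_{gc}=t_g+gt_c+(ga-a)\otimes g(c-1)a'.\]
Let $\nu:=\sum_{g\in C}g$. Summing over $g\in C$ and using $\nu(c-1)=0$, we obtain
\[\nu\bigl(t_c+a\otimes(c-1)a'\bigr)=0\]
in $R\otimes I$. This is a free $\FF_pC$-module, so the kernel of $\nu$ on it equals the image of $c-1$. The $C$-homomorphism $\epsilon\otimes\mathrm{id}:R\otimes I\to I$ annihilates $t_c$. Applying it, we find $i\in I$ with $\lambda(c-1)a'=(c-1)i$. Thus $\lambda a'-i\in R$ is fixed by $c$. Its coefficients are constant on the right cosets of $C$, so $0=\epsilon(\lambda a'-i)=\lambda^2$. This contradicts $\lambda\ne0$.
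\end{proof}

Some use of Frobenius' theorem in the proof of \autoref{dual} is to be expected. Indeed, let $Q$ be a Frobenius group with complement $U$, and take $N=U\times1$, $H=U\times U$ and $G=U\times Q$. A complement of $N$ in $G$ containing the diagonal of $H$ is the graph of a retraction $Q\to U$, whose kernel is the Frobenius kernel. We do not know whether the appeal to \autoref{out} can be avoided.

\begin{Prob}
Prove \autoref{dual} without the classification of finite simple groups.
\end{Prob}

\end{document}
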